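\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\hn}{\hat\nabla}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[$\sigma_k$-curvature flow with a flat side]
{Long time regularity of the interface in the\\ $\sigma_k$-curvature flow with a flat side}
\author{Claude}
\date{Autonomous unpublished manuscript}

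\begin{abstract}
A convex hypersurface in $\R^{n+1}$ that moves with speed $\sigma_k^p$, $p>\frac1k$, keeps a flat side for some time.
For all $2\le k\le n-1$ and all such $p$, we prove that the boundary of the flat side is smooth and positively curved wherever it has left its initial position.
We assume only that the initial hypersurface is locally uniformly convex away from the flat side.
Under two further one-sided conditions, the whole boundary is smooth and uniformly convex until the flat side shrinks to a point.
For $k<n$, long time regularity was known only when $k=2$ and $p=1$.
The proof regards the flat side as a conical singularity of the support function.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $\K_0\subset\R^{n+1}$ be a convex body with boundary $\M_0$. This paper concerns the flow
\begin{equation}\label{flow}
\frac{\partial X}{\partial t}=-\sigma_k(\kappa_1,\dots,\kappa_n)^p\,\nu ,
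\end{equation}
where $\nu$ is the outer normal of $\M_t=\partial\K_t$, the $\kappa_i$ are the principal curvatures, and $\sigma_k$ is the $k$-th elementary symmetric function. Throughout,
\[
2\le k\le n-1,\qquad \alpha:=kp>1,\qquad q:=k-\frac1p>0 .
\]

The choice $k=n$ gives the flow by powers of the Gauss curvature \cite{T}, and $k=2$ gives powers of the scalar curvature \cite{C87,AS}. If $\M_0$ is smooth and uniformly convex, then \eqref{flow} has a smooth uniformly convex solution which contracts to a point \cite{AMZ}. See \cite{LWZZ} for recent work on its limiting shape. For a general convex body, $\K_t$ is defined as the limit of the solutions starting from smooth uniformly convex approximations of $\K_0$. By scaling and the comparison principle, the limit is continuous in $t\ge0$ and independent of the approximation \cite{A00,AMZ}.

Hamilton \cite{H} discovered that a flat side of $\M_0$ survives for a positive time under the Gauss curvature flow. The same is true for \eqref{flow} because $\alpha>1$ \cite{AMZ}, as one sees by comparison with graphs of the form $A(t)|y-y_0|^{2\alpha/(\alpha-1)}$. The boundary of the flat side is then a free boundary, called the interface.

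For $k=n$ the regularity of the interface has a long history. Daskalopoulos and Hamilton \cite{DH} proved smoothness for a short time, starting from regular non-degenerate data. Smoothness up to the disappearance of the flat side is due to Daskalopoulos and Lee \cite{DL04} for $n=2$, $p=1$, and to Kim, Lee and Rhee \cite{KLR} for $n=2$, $\frac12<p\le1$. Huang, Wang and Zhou \cite{HWZ,HWZ2} settled all dimensions and all $p>\frac1n$. Much less is known for $k<n$. Jang and Lee \cite{JL} treated $k=2$, $p=1$, again for regular non-degenerate data. A short time result for quotients of curvatures is in \cite{CDS}. To our knowledge, long time regularity has been open for all other $(k,p)$ in the above range.

We solve this problem here. We also show that the flow produces the regularity and non-degeneracy of the interface, so that these need not be assumed.

Place $\K_0$ in $\{y_{n+1}\ge0\}$, and put
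\[
F_t=\K_t\cap\{y_{n+1}=0\}\subset\R^n,\qquad \Gamma_t=\partial F_t,\qquad o=-e_{n+1}.
\]
We assume $\inte F_0\neq\emptyset$, and let $T^*>0$ be the supremum of the times at which $\inte F_t\ne\emptyset$. The lower part of $\M_t$ is the graph of a convex function $v(\cdot,t)\ge0$. Our basic hypothesis is the following.

\begin{itemize}
\item[(A1)] The support function of $\K_0$ is locally $C^{1,1}$ on $\Sp^n\setminus\{o\}$.
\end{itemize}

\noindent
This holds if $\M_0$ is $C^1$ and $\M_0\setminus F_0$ is $C^2$ with positive curvatures. It asks for no regularity of $\Gamma_0$ and no growth rate of $v$. For the global result we add two conditions.

\begin{itemize}
\item[(A2)] For some $R_0$, each point of $\Gamma_0$ lies on the boundary of a ball of radius $R_0$ that contains $F_0$.
\item[(A3)] For some $c_0>0$, $\ y_{n+1}\ge c_0\dist(y,F_0)^{1+1/q}$ for all $(y,y_{n+1})\in\K_0$.
\end{itemize}

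\begin{theorem}\label{thmA}
Assume {\rm(A1)}. Let $t_*\in(0,T^*)$ and $y_*\in\Gamma_{t_*}\cap\inte F_0$. Then near $(y_*,t_*)$ the sets $\Gamma_t$ form a $C^\infty$ family of $C^\infty$ hypersurfaces of $\R^n$ with positive principal curvatures $\kappa^\Gamma$. There is a smooth positive function $\lambda$ on this part of the interface such that, as $d=\dist(y,F_t)\to0^+$,
\begin{equation}\label{asym}
|Dv|=(\lambda+o(1))\,d^{1/q},\qquad v=\frac{q}{1+q}(\lambda+o(1))\,d^{1+1/q}.
\end{equation}
The inward normal speed of $\Gamma_t$ equals $\big(\lambda^q\sigma_{k-1}(\kappa^\Gamma)/q\big)^p$.
\end{theorem}

\begin{theorem}\label{thmB}
Assume {\rm(A1)--(A3)}. Then $\Gamma_t$ is smooth and uniformly convex for every $t\in(0,T^*)$, and it shrinks to a point as $t\to T^*$.
\end{theorem}

Conditions (A2) and (A3) are one-sided forms of the usual non-degeneracy conditions. They allow $\M_0$ to have an edge along $\Gamma_0$. For example, Theorem \ref{thmB} applies to a smooth uniformly convex body cut by a hyperplane. We make no claim for $k=1$, for bodies with several flat sides, or at points of $\Gamma_0$ that have not yet moved.

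We follow the approach of Huang, Wang and Zhou \cite{HWZ}, which builds on \cite{S,HTW}. The Legendre transform $u$ of $v$ has a conical singularity at the origin, and its tangent cone is the support function $\phi$ of $F_t$. In polar coordinates $(\theta,r)$, the goal is to prove
\begin{equation}\label{goal}
-u_t\approx r,\qquad |D^2u|\lesssim r^{-1},\qquad r^2u_{rr}\lesssim r^{1+q}.
\end{equation}
Then $\zeta=u/r$ solves a uniformly parabolic equation in $\theta$, $t$ and $s=\frac2qr^{q/2}$, with a singular drift at $s=0$, and $\phi$ is its boundary value. We take from \cite{HWZ} this scheme, the use of a maximum principle for $r^2u_{rr}$, and the reflection across $s=0$.

The estimates in \cite{HWZ} rely on affine invariance, Pogorelov's estimate for the Monge--Amp\`ere equation and the partial Legendre transform. None of these is available for $k<n$. We replace them by three observations.

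First, the least curvature $\kappa_n$ is a supersolution of the linearized equation, up to quadratic terms (Lemma \ref{Lmin}). This is in the spirit of constant rank theorems \cite{BG}. A barrier then gives the second estimate in \eqref{goal}.

Second, the power $(r^2u_{rr})^{1/(1+q)}$, which has the critical homogeneity, is a subsolution up to a small error (Lemma \ref{LQ}). With a cutoff in the position variable $y$, this yields an interior estimate that does not refer to the initial data.

Third, $\zeta_s/s$ satisfies an equation whose only troublesome term is quadratic in the gradient. Hence it is H\"older continuous, and no blow-up argument is needed.

Section \ref{s2} contains the basic identities and the speed bounds, and Section \ref{s3} completes the proof of \eqref{goal}. A linear H\"older estimate is proved in Section \ref{s4} and applied to $\zeta$ in Section \ref{s5}. The theorems are proved in Section \ref{s6}.

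\medskip
{\bf Notation.}
Fix $0<T<T'<T^*$ and choose the origin so that $B_{r_0}(0)\subset F_{T'}$ for some $r_0>0$. We write $f\lesssim g$ if $f\le Cg$, and $f\approx g$ if also $g\lesssim f$. Constants may depend on $n,k,p,\K_0,T,T',r_0$ and on the compact sets under consideration. The spaces $C^\gamma$ and $C^{2+\gamma}$ are the parabolic H\"older spaces.

\section{The linearized equation and bounds for the speed}\label{s2}

Write $z=(x,-\mu)\in\Sp^n$, so that $\mu=1$ at $o$. For $0<\mu<1$ put
\[
\rho=|x|,\qquad\theta=x/\rho,\qquad r=\rho/\mu .
\]
Let $h(z,t)$ be the support function of $\K_t$ and $h_0=h(\cdot,0)$. The point with normal $z$ is $X=\nabla h+hz=:(y,v)$, and $u(r\theta,t)=h/\mu$ is the Legendre transform of the height function. Since $h=y\cdot x-\mu v$ and $v\ge0$,
\begin{equation}\label{hrho}
r_0\rho\le h\le y\cdot x\lesssim\rho\qquad\text{for }\mu\ge0,\ t\le T'.
\end{equation}

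For a function $f$ on $\Sp^n$ let $b[f]=\nabla^2f+fI$. Let $e_0=(\mu\theta,\rho)$ be the radial unit vector, and $\Pi$ the orthogonal projection of $T_z\Sp^n$ onto $e_0^\perp$. In a frame beginning with $e_0$,
\begin{equation}\label{polar}
b[\rho\,\zeta(\theta,r)]=
\begin{pmatrix}
\mu^{-3}(r\zeta)_{rr}&\mu^{-2}\nabla_\theta\zeta_r\\[2pt]
\mu^{-2}\nabla_\theta\zeta_r&\rho^{-1}\big(\nabla_\theta^2\zeta+(r\zeta)_rI\big)
\end{pmatrix}.
\end{equation}
In particular $b[\rho]=\Pi/\rho$.

We first consider smooth solutions. The tensor $b=b[h]$ is positive, $\nabla b$ is totally symmetric, and the eigenvalues of $b^{-1}$ are $\kappa_1\ge\dots\ge\kappa_n$. The flow becomes
\begin{equation}\label{heq}
h_t=-S,\qquad S=S(b)=\sigma_k(b^{-1})^p .
\end{equation}
We compute in a frame that diagonalizes $b$. For $J\subset\{1,\dots,n\}$ with $|J|=k$, let $\omega_J=\sigma_k^{-1}\prod_{i\in J}\kappa_i$. Put
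\[
P_i=p\sum_{J\ni i}\omega_J,\qquad
a^{ij}=-\frac{\partial\log S}{\partial b_{ij}}=P_i\kappa_i\delta_{ij},\qquad \cT=\tr a ,
\]
and $P=\operatorname{diag}(P_i)$. The weights $\omega_J$ have sum $1$, and the largest is $\omega_{\{1,\dots,k\}}$. Therefore
\begin{equation}\label{P}
\begin{gathered}
0<P_i\le p,\qquad \textstyle\sum_iP_i=\alpha,\qquad P_1,\dots,P_k\approx1,\\
S^{1/p}\approx\kappa_1\cdots\kappa_k,\qquad \cT\approx\kappa_1\gtrsim S^{1/\alpha}.
\end{gathered}
\end{equation}

The next lemma sharpens the convexity of $\log\sigma_k$ in the variables $\log\kappa_i$, a property used for instance in \cite{AW}.

\begin{lemma}\label{Lconv}
Let $\dot b$ be symmetric and $A=b^{-1/2}\dot b\,b^{-1/2}$. Then $S'(\dot b)=-S\tr(PA)$, and
\begin{equation}\label{conv}
\frac{S''(\dot b,\dot b)}{S}\ge(\tr PA)^2+\sum_iP_iA_{ii}^2+2\sum_{i<j}\max(P_i,P_j)A_{ij}^2
\ge(\tr PA)^2+\tr(PA^2).
\end{equation}
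In particular, $S$ is a convex function of $b$.
\end{lemma}

\begin{proof}
We have $\sigma_k((b+\tau\dot b)^{-1})=\sigma_k(b^{-1})\sum_J\omega_Je^{f_J(\tau)}$, where $f_J$ is the logarithm of the principal minor of $(I+\tau A)^{-1}$ with index set $J$. At $\tau=0$,
\[
f_J'=-\sum_{i\in J}A_{ii},\qquad
f_J''=2\sum_{i\in J}\sum_jA_{ij}^2-\sum_{i,j\in J}A_{ij}^2
=\sum_{i\in J}A_{ii}^2+2\!\!\sum_{\substack{i<j\\ \{i,j\}\cap J\ne\emptyset}}\!\!A_{ij}^2 .
\]
Thus $(\log S)'=-\tr PA$. By the Cauchy--Schwarz inequality, $(\log S)''\ge p\sum_J\omega_Jf_J''$. Now use $S''/S=(\log S)''+((\log S)')^2$.
\end{proof}

Introduce the operators
\[
\cL f=\frac{f_t}{S}-a^{ij}\nabla_{ij}f,\qquad Lf=\cL f-\cT f=\frac{f_t}S-\tr(a\,b[f]).
\]
If $\ell$ is a linear function of $z$, then \eqref{heq} and its time derivative give
\begin{equation}\label{id1}
L\ell=0,\qquad L1=-\cT,\qquad Lh=-(1+\alpha),\qquad LS=0 .
\end{equation}
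From $\nabla_iX=b_{ij}e_j$ and $\nabla_{ij}X=\nabla_lb_{ij}e_l-b_{ij}z$ we get
\begin{equation}\label{id2}
\cL X=(\alpha-1)z .
\end{equation}
Finally, differentiate \eqref{heq} twice and use the commutation formula
\[
a^{ij}\nabla^2_{Y,Y}b_{ij}=a^{ij}(\nabla_{ij}b)(Y,Y)+\alpha|Y|^2-\cT b(Y,Y).
\]
This gives, for every tangent vector $Y$,
\begin{equation}\label{id3}
(\cL b)(Y,Y)=-\frac{S''(\nabla_Yb,\nabla_Yb)}S-\cT\,b(Y,Y)+(\alpha-1)|Y|^2 .
\end{equation}

\begin{lemma}\label{Lmin}
Let $\psi$ be smooth. Suppose that $\psi\le\kappa_n$ near $(\bar z,\bar t)$ for $t\le\bar t$, with equality at $(\bar z,\bar t)$. Then at this point
\[
L\psi\ge-p|\nabla\psi|^2-(\alpha-1)\psi^2 .
\]
\end{lemma}

\begin{proof}
Extend the eigenvector $e_n$ by parallel transport along the geodesics from $\bar z$. Then $b_{nn}-1/\psi$ has a local maximum at $(\bar z,\bar t)$ for $t\le\bar t$. So at this point $\nabla_ib_{nn}=-\psi^{-2}\nabla_i\psi$ and
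\[
-\psi^{-2}\cL\psi-2\psi^{-3}a(\nabla\psi,\nabla\psi)=\cL(1/\psi)\le(\cL b)_{nn}.
\]
For $\dot b=\nabla_nb$ we have $A_{in}=\sqrt{\kappa_i\kappa_n}\,\nabla_ib_{nn}$. By the first inequality in \eqref{conv},
\[
\frac{S''(\dot b,\dot b)}S\ge2\sum_{i=1}^nP_iA_{in}^2-P_nA_{nn}^2
\ge2\psi^{-3}a(\nabla\psi,\nabla\psi)-p\psi^{-2}|\nabla\psi|^2 .
\]
Insert this in \eqref{id3} and multiply by $\psi^2$.
\end{proof}

The following two inequalities are of standard type. The first goes back to B\'enilan and Crandall \cite{BC}. The second is a weak form of the Harnack inequality of Chow \cite{C91} and Andrews \cite{A94}.

\begin{lemma}\label{Lspeed}
For a smooth closed solution on $[0,T']$ and $0<t<T'$,
\begin{equation}\label{speed}
\frac{h_0-h}{(1+\alpha)t}\le S\le\frac{h-h(\cdot,T')}{t\log(T'/t)} .
\end{equation}
\end{lemma}

\begin{proof}
For $X_0\in\K_0$, the function $h+(1+\alpha)tS-X_0\cdot z$ is annihilated by $L$ and is nonnegative at $t=0$. So it stays nonnegative. The supremum over $X_0$ gives the lower bound.

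Next, $LS_t=S''(b_t,b_t)/S\ge(S_t/S)^2$ by Lemma \ref{Lconv}. Hence $Z=S+tS_t$ satisfies $LZ\ge S^{-2}S_tZ$, and so $Z\ge0$. Thus $tS$ is nondecreasing, and integration over $[t,T']$ gives the upper bound.
\end{proof}

We now return to the solution with a flat side. From here on (A1) is assumed.

\begin{proposition}\label{Paway}
The function $h$ is a smooth solution of \eqref{heq} on $(\Sp^n\setminus\{o\})\times(0,T^*)$, and it satisfies \eqref{speed} there for $t<T'$. For each compact $Z\subset\Sp^n\setminus\{o\}$, the curvature $\kappa_n$ has a positive lower bound on $Z\times(0,T^*)$. For each $t_0>0$,
\begin{equation}\label{Supper}
S\lesssim\rho\qquad\text{for }0<\mu<1,\ t_0\le t\le T .
\end{equation}
\end{proposition}

\begin{proof}
Mollify $h_0$ over the rotation group and add $1/j$. This gives smooth uniformly convex initial data whose radii of curvature are, by (A1), bounded on compact subsets of $\Sp^n\setminus\{o\}$, uniformly in $j$. Let $h^j$ be the corresponding solutions.

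Given $\mu_1\in(0,1)$, fix $\delta>0$ with $\delta|h^j|\le\frac12(1-\mu_1)$, and put
\[
\psi=\eps(\mu_1-\mu+\delta h^j).
\]
Then $\psi<0$ where $\mu>\frac12(1+\mu_1)$. Hence $\psi<\kappa_n$ at $t=0$ for small $\eps$, independent of large $j$. By \eqref{id1} we have $L\psi\le-\eps\delta$, while $|\psi|+|\nabla\psi|\le C\eps$. For small $\eps$, Lemma \ref{Lmin} excludes a first contact between $\psi$ and $\kappa_n$. So $\kappa_n\ge\frac\eps2(1-\mu_1)$ on $\{\mu\le2\mu_1-1\}$ as long as $h^j$ exists.

By \eqref{speed}, the speeds are bounded on $[t_0,T]$. By \eqref{P}, all curvatures then lie between positive constants on $Z\times[t_0,T]$. There the equation \eqref{heq} is uniformly parabolic and concave. The Evans--Krylov and Schauder estimates \cite{L} give smooth convergence $h^j\to h$. Finally, \eqref{Supper} follows from \eqref{speed} and \eqref{hrho}.
\end{proof}

\section{Curvature estimates at the conical point}\label{s3}

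We begin with the least curvature.

\begin{proposition}\label{Pmin}
For each $\delta>0$ there are $\eps,\rho_0>0$, independent of $T$, with the following property. If $B_\delta(y_0)\subset F_0$, then
\begin{equation}\label{kmin}
\kappa_n\ge\eps\,(y_0\cdot x-h)\qquad\text{for }\mu>0,\ 0<\rho\le\rho_0,\ 0<t<T^* .
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi=\mu r^{2-1/\alpha}$. Since $2-\frac1\alpha>1$, we have $\chi=o(\rho)$, and for $\rho\le\frac12$ the gradient $\nabla\chi$ is bounded. In this range \eqref{polar} gives $b[\chi]\ge c\rho^{-1/\alpha}I$. Hence by \eqref{P},
\[
L\chi\le-c\,(S/\rho)^{1/\alpha}.
\]
Choose $K$ so large that $K\,L\chi\le-(2+\alpha)$ wherever $2(1+\alpha)T^*S\ge\delta\rho$. Then choose $\rho_0\le\frac12$ so that $K\chi\le\delta\rho/2$ for $\rho\le\rho_0$. For $\tau\in(0,1)$ consider
\[
\Psi=y_0\cdot x-h+K\chi-\tau\mu\qquad\text{on }\{\mu>0,\ \rho\le\rho_0\}\times[0,T].
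\]

Since $h_0\ge y_0\cdot x+\delta\rho$, on the set $\{\Psi\ge0\}$ we have $h_0-h\ge\delta\rho/2+\tau\mu$. So this compact set meets neither $\{t=0\}$ nor $\{\rho=0\}$. Moreover, $L\Psi\le-1$ on it, by \eqref{speed} and \eqref{id1}.

Both $\Psi$ and $\nabla\Psi$ are bounded independently of $\tau$, $y_0$ and $T$. For small $\eps$, Proposition \ref{Paway} gives $\kappa_n>\eps\Psi$ on $\{\rho=\rho_0\}$. At a first interior contact, Lemma \ref{Lmin} would give $-\eps\ge-C\eps^2$, which is false for small $\eps$. Hence $\kappa_n>\eps\Psi$. Let $\tau\to0$.
\end{proof}

From now on we work in the hemisphere $\{\mu>0\}$.

\begin{corollary}\label{Cmin}
Let $D\subset\inte F_0\times(0,T]$ be compact. If $(y(z,t),t)\in D$ and $\rho>0$ is small, then
\begin{equation}\label{known}
S\approx\rho,\qquad\kappa_n\gtrsim\rho .
\end{equation}
\end{corollary}

\begin{proof}
Choose $\delta$ with $B_{2\delta}(y)\subset F_0$ on $D$, and take $y_0=y+\delta\theta$. Then $h_0-h\ge y_0\cdot x-h\ge\delta\rho$ by \eqref{hrho}. Apply \eqref{speed}, \eqref{Supper} and \eqref{kmin}.
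\end{proof}

We turn to the radial direction. Let $Y=\nabla\mu=-\rho e_0$, and put
\[
Q=b(Y,Y),\qquad R=Q^{1/(1+q)} .
\]
By \eqref{polar}, $Q=r^2u_{rr}/\mu$. We write
\[
\langle\xi,\xi'\rangle=\sum_iP_i\xi_i\xi_i',\qquad \|\xi\|^2=\langle\xi,\xi\rangle,\qquad \hn f=b^{-1/2}\nabla f ,
\]
so that $a(\nabla f,\nabla f)=\|\hn f\|^2$. Let $e=b^{1/2}Y/\sqrt Q$. This is a Euclidean unit vector, so $\|e\|^2\le p$.

\begin{lemma}\label{LQ}
There is $C=C(n,k,p)$ such that
\begin{equation}\label{Rineq}
\cL\log R\le\|\hn\log R\|^2-\Big\|\hn\log R+\frac{\mu e}{\sqrt Q}\Big\|^2+C\cT .
\end{equation}
\end{lemma}

\begin{proof}
Put $A=b^{-1/2}(\nabla_Yb)b^{-1/2}$ and $B=A-\mu I$. Since $\nabla_iY=-\mu e_i$ and $\nabla b$ is symmetric,
\begin{align*}
\nabla_iQ&=(\nabla_ib)(Y,Y)-2\mu\,b(e_i,Y),\\
\nabla_{ij}Q&=(\nabla_{ij}b)(Y,Y)-4\mu\nabla_Yb_{ij}+2\mu^2b_{ij}-2Y_i\,b(e_j,Y).
\end{align*}
The first line says that
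\begin{equation}\label{gradQ}
\hn Q=\sqrt Q\,(Be-\mu e).
\end{equation}
The second line, with \eqref{id3} and \eqref{conv}, gives
\begin{align*}
\cL Q&\le-(\tr PA)^2-\tr(PA^2)+4\mu\tr PA-2\alpha\mu^2+(\alpha-1+2p)\rho^2\\
&=-(\tr PA-\mu)^2-\tr(PB^2)-(\alpha-1)\mu^2+(\alpha-1+2p)\rho^2 .
\end{align*}
Now $\tr(PB^2)\ge\|Be\|^2$ and $\alpha-1=pq\ge q\|e\|^2$. Also $\rho^2\le\kappa_1Q\le C\cT Q$. Therefore
\begin{align*}
\cL Q&\le-\|Be\|^2-q\|\mu e\|^2+C\cT Q\\
&=-\frac q{1+q}\|Be-\mu e\|^2-\frac1{1+q}\|Be+q\mu e\|^2+C\cT Q .
\end{align*}
By \eqref{gradQ},
\[
Be-\mu e=(1+q)\sqrt Q\,\hn\log R,\qquad Be+q\mu e=(1+q)\big(\sqrt Q\,\hn\log R+\mu e\big).
\]
Substitute these into $(1+q)\cL\log R=\cL Q/Q+(1+q)^2\|\hn\log R\|^2$ to obtain \eqref{Rineq}.
\end{proof}

The following is the main estimate of the paper.

\begin{proposition}\label{Prad}
Let $D\subset\inte F_0\times(0,T]$ be compact. If $(y(z,t),t)\in D$ and $\rho>0$ is small, then $Q\lesssim\rho^{1+q}$.
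\end{proposition}

\begin{proof}
Take a smooth function $0\le\eta(y,t)\le1$, equal to $1$ on $D$ and compactly supported in $\inte F_0\times(0,T]$. We regard it as a function of $(z,t)$ through $y=y(z,t)$. We work on $\{0<\rho\le\rho_1\}$, with $\rho_1$ small. Where $\eta>0$, the estimates \eqref{known} hold, and in particular $Q\le\rho^2/\kappa_n\lesssim\rho$.

\emph{The comparison function.} Put
\[
N=h-\frac{r_0}2\rho-(1-\mu).
\]
By \eqref{hrho} we have $N\approx\rho$. Also $|\nabla N|\lesssim1$. Since $\nabla_{e_0}h=\mu\,y\cdot\theta+\rho v\ge\mu r_0$, we have $\nabla_{e_0}N\ge r_0/4$. It follows that $\nabla N\otimes\nabla N+\Pi\ge cI$, and so
\begin{equation}\label{N1}
\|\hn N\|^2+\tr(a\Pi)\gtrsim\kappa_1 .
\end{equation}
Since $\Pi_{11}+\Pi_{22}\ge1$ and $k\ge2$, \eqref{P} gives
\begin{equation}\label{N2}
\tr(a\Pi)\gtrsim\kappa_2 .
\end{equation}
By \eqref{id1} and \eqref{polar},
\[
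\cL N\ge LN=-(1+\alpha)+\frac{r_0}{2\rho}\tr(a\Pi)+\cT .
\]
For $\eps>0$ let $N_\eps=N+\eps N^{1/(2+2q)}$. This is a concave function of $N$, and $d\log N_\eps/d\log N$ lies between $\frac1{2+2q}$ and $1$. Hence, with constants independent of $\eps$,
\begin{equation}\label{N3}
\frac{\cL N_\eps}{N_\eps}\ge c\,\frac{\tr(a\Pi)}{\rho^2}+c\,\frac\cT\rho-\frac C\rho .
\end{equation}

\emph{The maximum point.} Consider
\[
G=\eta^{2k/(1+q)}\,\frac R{N_\eps}.
\]
Since $Q\lesssim\rho$, $G$ tends to $0$ uniformly as $\rho\to0$. On $\{\rho=\rho_1\}$ it is bounded independently of $\eps$. So it suffices to bound $G$ at a positive maximum with $0<\rho<\rho_1$. At such a point put
\[
\xi=\hn\log N_\eps,\qquad \omega=\frac{2k}{1+q}\hn\log\eta .
\]
Then $\hn\log R=\xi-\omega$ and $\cL\log G\ge0$. Since $\cL\log N_\eps=\cL N_\eps/N_\eps+\|\xi\|^2$, Lemma \ref{LQ} gives
\begin{equation}\label{max}
\frac{\cL N_\eps}{N_\eps}+\Big\|\xi-\omega+\frac{\mu e}{\sqrt Q}\Big\|^2
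\le\|\omega\|^2-2\langle\xi,\omega\rangle+\frac{2k}{1+q}\cL\log\eta+C\cT .
\end{equation}

Because $|\nabla_iy|\le1/\kappa_i$, we obtain from \eqref{id2} and \eqref{known}
\begin{gather*}
\|\omega\|^2\lesssim\sum_i\frac{P_i}{\kappa_i\eta^2}\lesssim\frac1{\rho\eta^2},\qquad
|\langle\xi,\omega\rangle|\lesssim\sum_iP_i\kappa_i\cdot\frac1\rho\cdot\frac1{\kappa_i\eta}\lesssim\frac1{\rho\eta},\\
|\cL\eta|\lesssim\frac1S+1+\sum_i\frac{P_i}{\kappa_i}\lesssim\frac1\rho .
\end{gather*}
For small $\rho_1$, the term $c\cT/\rho$ in \eqref{N3} absorbs $C\cT$ in \eqref{max}. Thus
\begin{equation}\label{max2}
\frac{\tr(a\Pi)}{\rho^2}+\Big\|\xi-\omega+\frac{\mu e}{\sqrt Q}\Big\|^2\lesssim\frac1{\rho\eta^2}.
\end{equation}

We use \eqref{max2} twice. First, by \eqref{N2} it gives $\kappa_2\lesssim\rho\eta^{-2}$. Since $\rho^{1/p}\approx S^{1/p}\lesssim\kappa_1\kappa_2^{k-1}$, we get
\[
\kappa_1\gtrsim\rho^{1-q}\eta^{2k-2}.
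\]
Second, by \eqref{N1} and $Q\lesssim\rho$, it gives
\[
\frac{\kappa_1}{\rho^2}\lesssim\|\xi\|^2+\frac{\tr(a\Pi)}{\rho^2}\lesssim\frac1Q+\frac1{\rho\eta^2}\lesssim\frac1{Q\eta^2}.
\]
Together these yield $\eta^{2k}Q\lesssim\rho^{1+q}$ at the maximum point. So $G\le C$ there, and therefore everywhere. Let $\eps\to0$.
\end{proof}

\begin{corollary}\label{Ceig}
Under the assumptions of Proposition \ref{Prad},
\[
\kappa_1\approx\rho^{1-q},\qquad\kappa_2\approx\dots\approx\kappa_n\approx\rho .
\]
\end{corollary}

\begin{proof}
We have $\kappa_1\ge\rho^2/Q\gtrsim\rho^{1-q}$ and $\kappa_i\gtrsim\rho$ for $i\ge2$. On the other hand, $\kappa_1\cdots\kappa_k\lesssim\rho^{1/p}=\rho^{1-q}\rho^{k-1}$. Since $k\ge2$, this bounds both $\kappa_1$ and $\kappa_2$ from above.
\end{proof}

\section{A H\"older estimate for singular parabolic equations}\label{s4}

In this section $\theta\in\R^{n-1}$ and $\cQ_\varrho=\{|\theta|<\varrho,\ 0<s<\varrho,\ -\varrho^2<t\le0\}$. For a constant $m>1$ let
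\begin{equation}\label{Pm}
\cP_mU=U_t-c^{00}\Big(U_{ss}+\frac msU_s\Big)-2c^{0i}U_{si}-c^{ij}U_{ij},
\end{equation}
where $1\le i,j\le n-1$. The full $n\times n$ coefficient matrix is assumed to have eigenvalues in $[\Lambda^{-1},\Lambda]$. Estimates of the following kind go back to \cite{DL03}. We need a version with a quadratic gradient term and without any boundary condition.

\begin{lemma}\label{Lhol}
Let $V\in C^\infty(\cQ_1)$ be bounded, and suppose that for some $\gamma_0\in(0,2]$,
\[
|\cP_mV|\le\Lambda\big(|DV|^2+s^{\gamma_0-2}\big).
\]
Then $V\in C^\gamma(\overline{\cQ_{1/2}})$ for some $\gamma>0$.
\end{lemma}

\begin{proof}
Let $\mathcal B=\{|\theta|<\frac12,\ \frac14<s<\frac34,\ -\frac78<t<-\frac34\}$. We claim that there are $c,\delta>0$, depending only on $n,m,\Lambda$, such that
\begin{equation}\label{growth}
U\ge0,\ \ \cP_mU\ge0\ \text{ in }\cQ_1,\quad|\{U\ge1\}\cap\mathcal B|\ge\tfrac12|\mathcal B|
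\quad\Longrightarrow\quad U\ge c\ \text{ in }\cQ_\delta .
\end{equation}
Consider
\[
\Phi=s^2+8\delta^2\big(\tfrac18-|\theta|^2+t\big)-\eps s^{1-m}
\quad\text{in }\big\{|\theta|<\tfrac12,\ 0<s<\delta,\ -\tfrac14<t\le0\big\}.
\]
Since $\cP_ms^{1-m}=0$ and $\cP_ms^2\le-2(1+m)/\Lambda$, we can fix $\delta\le\frac18$ so that $\cP_m\Phi\le0$. We have $\Phi\le1$ throughout. Moreover $\Phi\le0$ for $|\theta|=\frac12$, for $t=-\frac14$, and for $s$ near $0$. On the remaining face $s=\delta$, the interior weak Harnack inequality \cite{L} gives $U\ge c_1>0$. Hence $U\ge c_1\Phi$. Letting $\eps\to0$ proves \eqref{growth}.

Now let $w$ denote either $V-\inf_{\cQ_\varrho}V$ or $\sup_{\cQ_\varrho}V-V$. Choose the one that is at least $\frac12\osc_{\cQ_\varrho}V$ on half of the rescaled box $\mathcal B$. Note that $\cP_m(-s^{\gamma_0})\ge cs^{\gamma_0-2}$, because $m>1$. So for large $C$, the function
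\[
U=1-e^{-\Lambda^2w}+C(\varrho^{\gamma_0}-s^{\gamma_0})
\]
is a nonnegative supersolution in $\cQ_\varrho$. As $V$ is bounded, $1-e^{-\Lambda^2w}\approx w$. By the rescaled form of \eqref{growth},
\[
\osc_{\cQ_{\delta\varrho}}V\le(1-c)\osc_{\cQ_\varrho}V+C\varrho^{\gamma_0}.
\]
The same holds at every point of $\{s=0\}$. On a cylinder whose radius is at most half its distance to $\{s=0\}$, the rescaled drift is bounded. There the interior weak Harnack inequality gives the same decay. Iterating the two estimates proves the lemma.
\end{proof}

\section{Continuity of the second derivatives of $\zeta$}\label{s5}

Let
\[
\zeta=\frac h\rho=\frac ur,\qquad s=\frac2q\,r^{q/2},\qquad m=1+\frac2q,\qquad V=\frac{\zeta_s}s .
\]
As $r\downarrow0$, $\zeta$ decreases to the support function $\phi(\theta,t)$ of $F_t$. By \eqref{Supper}, $\zeta$ is Lipschitz in $(\theta,t)\in\Sp^{n-1}\times[t_0,T]$, uniformly for small $r$. So $\zeta$ is continuous up to $s=0$.

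In the variables $(\theta,s)$, formula \eqref{polar} reads $b=E^{-1}WE^{-1}$, where
\[
W=\begin{pmatrix}
\zeta_{ss}+m\dfrac{\zeta_s}s&\nabla_\theta\zeta_s\\[6pt]
\nabla_\theta\zeta_s&\nabla^2_\theta\zeta+\big(\zeta+\frac q2s\zeta_s\big)I
\end{pmatrix},\qquad
E^2=\operatorname{diag}(\mu^3r^{1-q},\rho,\dots,\rho).
\]
We label the first row by $0$. Let $\Sigma_0(W)$ be the sum of those principal $k\times k$ minors of $W^{-1}$ that contain the index $0$, and let $\Sigma_1(W)$ be the sum of the others. Then
\[
\sigma_k(b^{-1})=\mu^3r^{1-q}\rho^{k-1}\Sigma_0+\rho^k\Sigma_1 ,
\]
and \eqref{heq} becomes
\begin{equation}\label{zeq}
\zeta_t=\cF(W,s):=-\mu^{pq}\big(\mu^2\Sigma_0(W)+r^q\Sigma_1(W)\big)^p,\qquad\mu=(1+r^2)^{-1/2}.
\end{equation}

\begin{lemma}\label{LF}
Let $W$ range over a compact convex set of positive definite matrices, and let $0\le s\le1$. Then $\cF$ is concave and uniformly elliptic in $W$, and it is a smooth function of $(W,s^2,s^{4/q})$. It is unchanged when all the entries $W_{0i}=W_{i0}$, $i\ge1$, change sign. In particular,
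\begin{equation}\label{mixed}
|\cF^{0i}|\lesssim\sum_{j\ge1}|W_{0j}|\qquad\text{for }i\ge1 ,
\end{equation}
where $(\cF^{ab})$ denotes the derivative of $\cF$ in $W$.
\end{lemma}

\begin{proof}
Concavity follows from Lemma \ref{Lconv} for $s>0$, and by continuity for $s=0$. The dependence on $s$ and the symmetry are clear from \eqref{zeq}, and the symmetry gives \eqref{mixed}.

For the ellipticity, let $\dot W\ge0$ be nonzero. The derivative of $W^{-1}$ in this direction is $-W^{-1}\dot WW^{-1}$, which is nonpositive and has a negative diagonal entry. So no principal minor of $W^{-1}$ has positive derivative, and those containing that entry have negative derivative. Since $k\ge2$, one of the latter occurs in $\Sigma_0$. Compactness makes this uniform.
\end{proof}

Fix $(y_*,t_*)$ as in Theorem \ref{thmA}, with $t_*<T$. Let $\theta_*$ be an outer unit normal of $F_{t_*}$ at $y_*$. In what follows, ``near'' means for $(\theta,s,t)$ near $(\theta_*,0,t_*)$.

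\begin{lemma}\label{Lbounds}
Near $(\theta_*,0,t_*)$, for $s>0$, we have
\[
C^{-1}I\le W\le CI,\qquad-\zeta_t\approx1,\qquad V\approx1 .
\]
In particular, $\zeta_t$ and $D^2_{\theta,s}\zeta$ are bounded.
\end{lemma}

\begin{proof}
We first show that $y(z,t)\to y_*$ as $(\theta,s,t)\to(\theta_*,0,t_*)$. Choose $\delta$ with $B_{2\delta}(y_*)\subset F_0$, and apply \eqref{kmin} with $y_0=y_*+\delta\theta_*$. Since $y_0\cdot\theta-\zeta\to\delta$, we get $\kappa_n\gtrsim\rho$. By \eqref{polar}, $\nabla_\theta^2\zeta\le CI$. So the support function $\phi(\cdot,t_*)$ is semiconcave near $\theta_*$, and hence differentiable there. This means that $y_*$ is the only point of $F_{t_*}$ with normal $\theta_*$.

By $h=y\cdot x-\mu v$ and \eqref{hrho}, we have $v\to0$ and $y\cdot\theta\ge\zeta$. So every limit of $y(z,t)$ is a point of $F_{t_*}$ with normal $\theta_*$, and must equal $y_*$.

The results of Section \ref{s3} therefore apply. Corollary \ref{Cmin} gives $-\zeta_t\approx1$. Together with Proposition \ref{Prad}, it bounds the diagonal entries of $W$. By Corollary \ref{Ceig},
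\[
\det W=\mu^3r^{1-q}\rho^{n-1}(\kappa_1\cdots\kappa_n)^{-1}\approx1 .
\]
This proves the bounds on $W$. Finally, $v=ru_r-u$ vanishes at $r=0$, and $v_r=ru_{rr}=r^qW_{00}$. Hence $v\approx r^{1+q}$. Since $v=r^2\zeta_r=\frac2qr^{1+q}V$, we get $V\approx1$.
\end{proof}

\begin{theorem}\label{TC2}
For some $\gamma\in(0,1)$, the even extension of $\zeta$ across $s=0$ is $C^{2+\gamma}$ near $(\theta_*,0,t_*)$.
\end{theorem}

\begin{proof}
Since $\zeta_s=sV$,
\begin{align*}
\partial_sW_{00}&=sV_{ss}+(m+2)V_s,\\
\partial_sW_{0i}&=sV_{si}+V_i,\\
\partial_sW_{ij}&=s\nabla_{ij}V+s\big((1+q)V+\tfrac q2sV_s\big)\delta_{ij}.
\end{align*}
Differentiate \eqref{zeq} in $s$ and divide by $s$. This gives
\begin{multline*}
V_t-\cF^{00}\Big(V_{ss}+\frac{m+2}sV_s\Big)-2\cF^{0i}V_{si}-\cF^{ij}\nabla_{ij}V\\
=\frac2s\cF^{0i}V_i+\big((1+q)V+\tfrac q2sV_s\big)\sum_{i\ge1}\cF^{ii}+\frac{\cF_s}s .
\end{multline*}
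We estimate the three terms on the right. By \eqref{mixed} and $W_{0j}=sV_j$, the first is $O(|\nabla_\theta V|^2)$. The second is bounded, because $sV_s=\zeta_{ss}-V$. The third is $O(s^{\gamma_0-2})$ with $\gamma_0=\min(2,4/q)$. In local coordinates on $\Sp^{n-1}$, Lemma \ref{Lhol} applies with $m+2$ in place of $m$. Thus $V$ is H\"older continuous up to $s=0$.

Now extend $\zeta$ evenly. Since $\zeta_s=0$ on $\{s=0\}$, the extension has bounded weak derivatives $\zeta_t$ and $D^2\zeta$. By the symmetry in Lemma \ref{LF}, it satisfies $\zeta_t=\cF(W,|s|)$ almost everywhere. In local coordinates,
\[
W=\Theta^T(D^2\zeta+H)\Theta ,
\]
where $\Theta(\theta)$ is smooth and invertible. The matrix $H$ involves only $\theta,s,\zeta,D\zeta$ and $V$, so we may regard it as a given H\"older continuous function.

Replace $\cF(\cdot,s)$ by the infimum of its tangent planes at the points of $\{C^{-1}I\le W\le CI\}$. This does not change the equation for $\zeta$, which now reads $\zeta_t=\mathcal G(D^2\zeta,\theta,s,t)$. Here $\mathcal G(M,\cdot)$ is concave and uniformly elliptic for all symmetric $M$, and its H\"older seminorm in $(\theta,s,t)$ is at most $C(1+|M|)$. An almost everywhere solution with bounded $\zeta_t$ and $D^2\zeta$ is a viscosity solution. Viscosity solutions of such equations are locally $C^{2+\gamma}$ for some $\gamma>0$ \cite{W}.
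\end{proof}

\section{Higher regularity and proof of the theorems}\label{s6}

\subsection{Tangential derivatives of $\zeta$}

We use the Schauder estimate of Daskalopoulos and Hamilton \cite{DH}, stated in all dimensions in \cite[Theorem 6.1]{HWZ}. After the substitution $x_n=s^2/4$, it contains the following.

\begin{theorem}\label{TSch}
Let the coefficients of $\cP_m$ in \eqref{Pm} and the functions $d^0,d^i$ belong to $C^\gamma(\overline{\cQ_1})$, with $c^{0i}=0$ on $\{s=0\}$. Let $U\in C^{2+\gamma}(\overline{\cQ_1})$ satisfy $U_s=0$ on $\{s=0\}$. Then
\[
\|U\|_{C^{2+\gamma}(\overline{\cQ_{1/2}})}\le C\Big(\|U\|_{L^\infty(\cQ_1)}+\|\cP_mU-d^0sU_s-d^iU_i\|_{C^\gamma(\overline{\cQ_1})}\Big),
\]
where $C$ depends only on $n,m,\gamma,\Lambda$ and the $C^\gamma$ norms of the coefficients.
\end{theorem}

\begin{theorem}\label{Thigh}
Near $(\theta_*,0,t_*)$, every derivative $\partial_\theta^\beta\partial_t^j\zeta$ is $C^{2+\gamma}$ up to $s=0$, and its $s$-derivative vanishes on $\{s=0\}$.
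\end{theorem}

\begin{proof}
Decrease $\gamma$ so that $\gamma\le4/q$. Let $U$ be a difference quotient of $\zeta$ in $\theta$ or $t$. By Theorem \ref{TC2}, $U\in C^{2+\gamma}$, $U_s=0$ on $\{s=0\}$, and $U$ is bounded in $C^\gamma$ uniformly in the step.

Subtracting two copies of \eqref{zeq} gives $\cP_mU-d^0sU_s-d^iU_i=f$. The coefficients and $f$ are uniformly bounded in $C^\gamma$. By \eqref{mixed}, $c^{0i}=0$ on $\{s=0\}$. Theorem \ref{TSch} now shows that $\zeta_\theta,\zeta_t\in C^{2+\gamma}$.

Suppose the assertion holds for derivatives of order at most $l\ge1$. A derivative of order $l$ solves an equation of the same form. Its coefficients and right-hand side have first derivatives in $(\theta,t)$ of class $C^\gamma$. Here we use that $U_s/s=\int_0^1U_{ss}(\theta,\tau s,t)\,d\tau$ whenever $U_s=0$ on $\{s=0\}$. Taking difference quotients again gives the assertion for order $l+1$.
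\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

By Theorem \ref{Thigh}, $\phi=\zeta|_{s=0}$ is smooth near $(\theta_*,t_*)$. By Lemma \ref{Lbounds}, $\nabla^2_\theta\phi+\phi I$ is positive definite. So $\theta\mapsto\phi\,\theta+\nabla_\theta\phi$ is a smooth local embedding into $\Gamma_t$, depending smoothly on $t$. By invariance of domain, it parametrizes $\Gamma_t$ near $y_*$. The curvatures $\kappa^\Gamma$ are the eigenvalues of $(\nabla^2_\theta\phi+\phi I)^{-1}$, so they are positive.

On $\{s=0\}$ the matrix $W$ is block diagonal. Writing $w_0=W_{00}(\theta,0,t)$, equation \eqref{zeq} gives
\[
-\phi_t=\big(\sigma_{k-1}(\kappa^\Gamma)/w_0\big)^p .
\]
So $\lambda=(q/w_0)^{1/q}$ is smooth and positive, and the speed is as stated.

It remains to prove \eqref{asym}. We have $y=u_r\theta+\nabla_\theta\zeta$ and $|Dv|=r$. From $u_{rr}=r^{q-1}W_{00}$ and Theorem \ref{Thigh},
\[
u_r-\phi=\frac{w_0+o(1)}q\,r^q,\qquad v=\frac{w_0+o(1)}{1+q}\,r^{1+q},\qquad\nabla_\theta(\zeta-\phi)=O(r^q).
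\]
Moreover, $(\theta,r^q)\mapsto y$ is $C^1$ up to $r=0$, with invertible differential there. Its image is therefore an outer one-sided neighbourhood of $\Gamma_t$ near $y_*$. The vector $\nabla_\theta(\zeta-\phi)$ is tangent to $\Gamma_t$, so
\[
d=u_r-\phi+O(r^{2q})=(1+o(1))(r/\lambda)^q .
\]
This gives \eqref{asym}. \qed

\subsection{Proof of Theorem \ref{thmB}}

We first show that $F_t\subset\inte F_0$ for all $t>0$. Let $y_1\in\Gamma_0$, and move the origin to the centre of the ball given by (A2). This does not affect \eqref{zeq}. By (A3) and Young's inequality, $u(\cdot,0)\le R_0r+Cr^{1+q}$. Hence $\zeta(\cdot,0)\le R_0+Ks^2$ for some $K>0$. Put
\[
\bar\zeta=R_0-\delta t+2Ks^2\qquad\text{for }0\le s\le1,\quad0\le\delta t\le\min(K,R_0/2).
\]
The corresponding matrices $\bar W$ stay in a compact set of positive definite matrices that does not depend on $\delta$. So $\bar\zeta_t>\cF(\bar W,s)$ if $\delta$ is small.

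Compare $h$ with $\rho\bar\zeta+\eps\mu$. The latter is larger at $t=0$, at $s=0$, and at $s=1$, where we use $h\le h_0$. It is a strict supersolution of \eqref{heq} for $0<s<1$, where $h$ is smooth. Thus no first contact can occur. Letting $\eps\to0$, we find $\phi\le R_0-\delta t$ for small $t$. Hence $y_1\notin F_t$ for small $t>0$, and by monotonicity for all $t>0$. Theorem \ref{thmA} now applies at every point of $\Gamma_t$, which proves the first assertion.

Next fix $t_0\in(0,T^*)$, and choose $\delta$ with $B_{2\delta}(y)\subset F_0$ for all $y\in F_{t_0}$. For $t\ge t_0$, apply \eqref{kmin} with $y_0=(\phi+\delta)\theta+\nabla_\theta\phi$ and let $r\to0$. By \eqref{polar},
\[
0\le\nabla^2_\theta\phi+\phi I\le(\eps\delta)^{-1}I\qquad\text{for }t_0\le t<T^* .
\]
So the support function of $F_*=\bigcap_{t<T^*}F_t$ is $C^{1,1}$ on $\Sp^{n-1}$. Every face of $F_*$ is therefore a point.

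Suppose that $F_*$ has interior points. By Proposition \ref{Paway}, the support function of $\K_*=\bigcap_{t<T^*}\K_t$ is differentiable at $-o$, so $\K_*\ne F_*$. Then $\K_*$ is a convex body with a flat side. This flat side persists beyond $T^*$, a contradiction. Hence $F_*$ lies in a hyperplane of $\R^n$. It is then a face of itself, and so it is a point. \qed

\end{document}
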